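\documentclass[english,reprint,aps,pra]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}
\title{Flow-Free Dimerized Decomposition of Quantum Evolution on an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum evolution on a graph can be decomposed into dimers, at the price of auxiliary flows that must be found from a global linear system. We show that the flows can be removed. For any Hamiltonian $H$ on a graph with $M$ edges, $e^{-iHt}$ is approximated to precision $\epsilon$ by $O(M(\tau+\ell)\ell\log^{5}\ell)$ unitaries of isolated dimers on the original sites, where $\tau=\|H\|t$ and $\ell\simeq\log(\tau/\epsilon)$. The best previous bound without auxiliary states grows at long times as $M\lambda t\ell^{4/3}$, where the sum $\lambda$ of the norms of the terms can exceed $\|H\|$ by the square root of the connectivity. We also prove that the first power of $\ell$ is optimal for product formulas.
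\end{abstract}

\maketitle

\section{Introduction}

Evolution on a network of coupled sites is the subject of continuous-time quantum walks \cite{farhi,mulken}, which describe excitation transfer and are universal for quantum computation \cite{childs09}. The smallest nontrivial part of a network is a dimer, two sites joined by an edge. Its evolution is known in closed form and can be realized by one coupler with phase shifters. Any unitary on $N$ sites is a product of $O(N^{2})$ two-level unitaries \cite{reck}, but on a sparse graph one expects a cost proportional to the number $M$ of edges and to the elapsed time.

The dimerized decomposition of Feng, Yan and Jiang \cite{feng} rewrites the Schr\"odinger equation exactly as $M$ two-level equations driven by flows. The flows solve a $2M\times2M$ linear system in the Laplace domain, which, as those authors point out, is usually harder than diagonalizing $H$. Product formulas \cite{suzuki,bacs} instead apply the terms of $H=\sum_{a}H_{a}$ one after another, and have been adapted to graphs through stars and matchings \cite{chen,atallah}. The best bound for them is due to Murota, Dai and Koczor \cite{murota}, who reach precision $\epsilon$ with
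\begin{equation}
O\big((\lambda t\,\ell^{4/3}+\ell^{2})\log^{2}\ell\big)\label{eq:previous}
\end{equation}
stages, each a pass through all the terms. Here $\lambda=\sum_{a}\|H_{a}\|$ and $\ell=\log(\lambda t/\epsilon)$. With auxiliary states, quantum walks and signal processing are additive in time and precision \cite{childs10,lowchuang}, but they depend on the norm of the matrix $|H|$ of absolute values. Oracle algorithms likewise retain the square root of the connectivity \cite{low,liwang}. Gains from the order of the terms or from random signs have been studied for formulas of fixed order \cite{liu,brandao}.

In this work, the evolution on an arbitrary graph is decomposed into dimers with neither flows nor auxiliary states. Equation (\ref{eq:previous}) is improved in two ways. First, $\lambda$ is replaced by the spectral norm $\|H\|$, so that interference among the edges lowers the cost. This follows from an ordering of the sites supplied by the solution of the Kadison--Singer problem \cite{mss2,oswald}. Second, the exponent $4/3$ is lowered to $1$. Here we use the polygon identity of Ref. \cite{murota}, but apply it twice, the first time at low precision. A lower bound then shows that no product formula can have a smaller exponent.

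The paper proceeds as follows. In Sec. \ref{sec:theory} the decomposition is stated and derived. Section \ref{sub:graphs} illustrates it on graphs, and Sec. \ref{sub:optimal} determines the optimal long-time cost of product formulas up to powers of $\log\ell$. Two estimates are proved in the Appendix.

\section{Theory of flow-free decomposition\label{sec:theory}}

Consider an undirected graph with $N$ sites, $M$ edges and no isolated site. The Hamiltonian $H$ is any Hermitian matrix whose off-diagonal elements vanish outside the edges. A \emph{dimer unitary} acts on the two sites of one edge and as the identity elsewhere. It is thus the propagator of a two-level subsystem with zero flows. Norms are spectral norms, and all implied constants are absolute.

Our main result is the following. \emph{Let $t\ge0$, $0<\epsilon<1$, $\tau=\|H\|t$ and $\ell=2+\log[(1+\tau)/\epsilon]$. There is a product $V$ of at most $4Mn$ dimer unitaries with $\|V-e^{-iHt}\|\le\epsilon$, where}
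\begin{equation}
n=O\big((\tau+\ell)\,\ell\log^{5}\ell\big).\label{eq:main}
\end{equation}
\emph{The same holds with}
\begin{equation}
n=O\big((\tau\ell^{4/3}+\ell^{2})\log\ell\big),\label{eq:short}
\end{equation}
\emph{which is the smaller bound at short times.}

The building block is a \emph{sweep}. By this we mean a matrix function $S(z)$ that is holomorphic for $|z|<4$, is unitary for real $z$, and satisfies
\begin{equation}
S(-z)=S(z)^{-1},\qquad\|S(z)-1\|\le1/11.\label{eq:sweep}
\end{equation}
Then $S(0)=1$, and Cauchy's estimate gives $\|S'(z)\|\le1/11$ for $|z|\le3$. The function $X(z)=z^{-1}\log S(z)$ is even, holomorphic and anti-Hermitian for real $z$. By the Schwarz lemma its norm is at most $1/40$. We call $X=X(0)$ the generator and
\begin{equation}
\kappa=\max_{|z|\le2}\|X(z)-X\|\le1/20
\end{equation}
the defect. A \emph{schedule} of length $n$ is a list $c_{1},\ldots,c_{n}\in[-1,1]$, and it defines the product $S(c_{1})\cdots S(c_{n})$. We first build a sweep from $4M$ dimer unitaries, and then construct the schedule.

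\emph{Ordering the sites.} For an ordering of the sites, let $\Delta(B)$ be the strictly lower triangular part of a matrix $B$. We use the paving theorem of Marcus, Spielman and Srivastava \cite{mss2}: there is an absolute constant $r_{0}$ such that, for every Hermitian $B$ with zero diagonal, the indices can be divided into $r_{0}$ classes whose principal submatrices have norm at most $\|B\|/2$. It implies that any three such matrices have a common ordering with
\begin{equation}
\|\Delta(B_{a})\|\le2r_{0}^{3}\|B_{a}\|,\qquad a=1,2,3.\label{eq:order}
\end{equation}
For one matrix this is an argument of Kashin, published in Ref. \cite{oswald}, and we follow it. If all three matrices vanish, there is nothing to prove. Otherwise, take the common refinement of the three pavings. It has at most $r_{0}^{3}$ classes, all proper subsets. List the classes consecutively and order each one by induction on its size. The part of $\Delta(B_{a})$ between different classes is a sum of at most $r_{0}^{3}$ submatrices of $B_{a}$. The remainder is a direct sum of norm at most $2r_{0}^{3}\|B_{a}\|/2$. Adding the two gives Eq. (\ref{eq:order}).

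\emph{Construction of the sweep.} Rescale so that $\|H\|=1$ and $t=\tau$, and let $D$ be the diagonal of $H$. Applying Eq. (\ref{eq:order}) to $H-D$ gives
\begin{equation}
H=D+L+L^{\dagger},\qquad\|L\|=O(1),
\end{equation}
with $L$ strictly triangular in a first ordering. Put $|l_{v}\rangle=L|v\rangle$ and $\rho_{v}=\||l_{v}\rangle\|\le1$. Each edge belongs to exactly one of the stars
\begin{equation}
h_{v}=|l_{v}\rangle\langle v|+|v\rangle\langle l_{v}|,\qquad H=D+\sum_{v}h_{v}.
\end{equation}
With the $N\times2$ matrix $Y_{v}=(|v\rangle,|l_{v}\rangle)$, the evolution of a star is $e^{-izh_{v}}=1+Y_{v}K_{v}Y_{v}^{\dagger}$, where
\begin{equation}
K_{v}=\begin{pmatrix}\cos z\rho_{v}-1 & -i\rho_{v}^{-1}\sin z\rho_{v}\\
-i\rho_{v}^{-1}\sin z\rho_{v} & \rho_{v}^{-2}(\cos z\rho_{v}-1)
\end{pmatrix}.
\end{equation}
The limit is understood if $\rho_{v}=0$. For complex $|z|\le1$ we have $\|K_{v}\|\le3|z|$.

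Keeping $L$ fixed, choose a second ordering by applying Eq. (\ref{eq:order}) to $L+L^{\dagger}$, $i(L-L^{\dagger})$ and the off-diagonal part of $L^{\dagger}L$. Number the sites accordingly. Expanding the product of the stars gives, as in the compact representation of Householder products \cite{wy},
\begin{equation}
e^{-izh_{N}}\cdots e^{-izh_{1}}=1+Y\sum_{j\ge0}(K\Gamma)^{j}KY^{\dagger}.\label{eq:wy}
\end{equation}
Here $Y=(Y_{1},\ldots,Y_{N})$ and $K=\bigoplus_{v}K_{v}$. The matrix $\Gamma$ has blocks $Y_{v}^{\dagger}Y_{v'}$ for $v>v'$ and zero blocks otherwise. After regrouping the columns,
\begin{equation}
Y=(1,L),\qquad\Gamma=\begin{pmatrix}0 & \Delta(L)\\
\Delta(L^{\dagger}) & \Delta(L^{\dagger}L)
\end{pmatrix},\label{eq:gamma}
\end{equation}
and both have norm $O(1)$. Hence $S_{0}(z)=e^{-izD}e^{-izh_{N}}\cdots e^{-izh_{1}}$ obeys $\|S_{0}(z)-1\|=O(|z|)$ on a disk of absolute radius. For a sufficiently small absolute constant $\gamma>0$,
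\begin{equation}
S(z)=S_{0}(\gamma z)\,S_{0}(-\gamma z)^{-1}\label{eq:graphsweep}
\end{equation}
is therefore a sweep, with generator $X=-2i\gamma H$.

To count the dimers, let $z$ be real and let star $v$ have $n_{v}\ge1$ edges. The reflection $Z_{v}=1-2|v\rangle\langle v|$ anticommutes with $h_{v}$. It follows that
\begin{equation}
e^{-izh_{v}}=G_{v}Z_{v}G_{v}^{\dagger}Z_{v}\label{eq:star}
\end{equation}
for any unitary $G_{v}$ with $G_{v}|v\rangle=e^{-izh_{v}/2}|v\rangle$. We may take for $G_{v}^{\dagger}$ a product of $n_{v}$ dimer unitaries, each moving the amplitude of one leaf onto $v$. Single-site phases are absorbed into adjacent dimer unitaries. Since $\sum_{v}n_{v}=M$, the sweep contains $4M$ of them. It remains to approximate $e^{T_{0}X}$, with $T_{0}=\tau/2\gamma$, by a schedule. From here on only Eq. (\ref{eq:sweep}) is used.

\emph{One block of the schedule.} Fix an integer $q\ge2$ and put $x_{j}=\sin(\pi j/2q)$. The polygon identity \cite[Lemma 1]{murota} states that every matrix power series with $F(0)=1$ satisfies
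\begin{equation}
\prod_{j=1}^{2q-1}F(x_{j}^{2}y)^{(-1)^{j+1}}=1+O(y^{q}).\label{eq:polygon}
\end{equation}
The nodes are those of Uhrig decoupling \cite{uhrig}. We recall the proof from Ref. \cite{murota}. Include $j=0$ and replace $x_{j}^{2}$ by $[1-\cos(\theta+\pi j/q)]/2$. The coefficient of $y^{k}$ is then a trigonometric polynomial of degree at most $k$ in $\theta$. At the $2q$ odd multiples of $\pi/2q$ the factors cancel in pairs, so this coefficient vanishes identically for $0<k<q$.

Let $T>0$ with $T\kappa\le1/3$, and set $Q(z)=e^{TX(z)}$. Equation (\ref{eq:polygon}) with $F(z^{2})=Q(z)e^{-TX}$ shows that
\begin{equation}
W(\zeta)=\prod_{j=1}^{2q-1}Q(\zeta x_{j})^{(-1)^{j+1}}=e^{TX}+O(\zeta^{2q}).
\end{equation}
Because $X$ is anti-Hermitian, $\|Q(z)^{\pm1}\|\le e^{T\kappa}$ for $|z|\le2$. The Schwarz lemma on $|\zeta|\le2$ gives
\begin{equation}
\|W(1)-e^{TX}\|\le4^{-q}(e^{2q/3}+1)\le2\cdot2^{-q}.
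\end{equation}

Each factor $Q(x_{j})=S(x_{j})^{T/x_{j}}$ consists of $\lfloor T/x_{j}\rfloor$ sweeps and one fractional power. Reference \cite{murota} avoids noninteger step counts by varying the steps smoothly. In the same spirit, we produce the fractional power itself from two smooth ramps,
\begin{eqnarray}
R(\phi) & = & S_{n_{0}}(\phi)\cdots S_{-n_{0}}(\phi),\nonumber \\
S_{j}(\phi) & = & S\big(x\,b[(j+\phi)/q]\big),
\end{eqnarray}
where $b(\xi)=1/(1+e^{\sinh\xi})$ is a double-exponential step \cite{takahasi}. The Appendix shows that, for $x,\phi\in[0,1]$ and a suitable $n_{0}=O(q\log q)$,
\begin{equation}
\|S(x)^{\phi}-R(\phi)^{-1}R(0)\|\le3e^{-q}.\label{eq:fraction}
\end{equation}
Inverse sweeps are sweeps at negative argument, and $\sum_{j}1/x_{j}=O(q\log q)$. We therefore obtain a schedule of length
\begin{equation}
O\big((T+q)\,q\log q\big)\label{eq:length}
\end{equation}
that depends only on $T$ and $q$. For every sweep with $T\kappa\le1/3$ it satisfies
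\begin{equation}
\Big\|\prod_{j}S(c_{j})-e^{TX}\Big\|\le2\cdot2^{-q}+6qe^{-q}\le10\cdot2^{-q}.\label{eq:block}
\end{equation}

The ramps stop dominating Eq. (\ref{eq:length}) when $T=q$, which requires $\kappa\le1/3q$. One way to reach this defect is to shorten the steps. Since $X(z)$ is even, the sweep $S(\delta z)$ has generator $\delta X$ and defect at most $\delta^{3}/80$. With $\delta=q^{-1/3}$, we need $O(1+\tau q^{-2/3})$ blocks of length $O(q^{2}\log q)$. The errors of unitary factors add, so $q=\lceil C\ell\rceil$ with a large constant $C$ proves Eq. (\ref{eq:short}). The exponent $4/3$ comes entirely from this shortening.

\emph{Reducing the defect.} The same defect can be reached at polylogarithmic cost by treating a block of low precision as a new sweep. Take the schedule for $T=1$, with a large integer $k$ in place of $q$. Its length is $m=O(k^{2}\log k)$, and after padding with zeros we may assume $m\ge k^{2}$. Define
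\begin{equation}
B(y)=\prod_{j=1}^{m}S(c_{j}y),\qquad f(y)=B(y)-e^{yX}.
\end{equation}
For real $|y|\le1$, the function $z\mapsto S(yz)$ is a sweep with generator $yX$. Equation (\ref{eq:block}) then gives $\|f(y)\|\le10\cdot2^{-k}$. For complex $|y|\le1$, the bound $\|S(z)\|\le1+|\mathrm{Im}\,z|/11$ gives $\|f(y)\|\le2e^{m|\mathrm{Im}\,y|}$.

Apply the two-constants theorem \cite{ransford} to $e^{\pm imy}f(y)$ on the upper and lower half-disks. Seen from $|y|\le1/3$, the diameter has harmonic measure at least $1-(4/\pi)\arctan(1/3)>1/2$. Hence $\|f(y)\|\le5e^{m|y|}2^{-k/2}$ there. With $\delta=k/40m$ this yields
\begin{equation}
\|f(y)\|\le5e^{-k/5},\qquad|y|\le4\delta.
\end{equation}

Now set
\begin{equation}
\tilde{S}(z)=B(\delta z)\,B(-\delta z)^{-1}.
\end{equation}
This is a product of $2m$ original sweeps, it satisfies $\tilde{S}(-z)=\tilde{S}(z)^{-1}$, and it differs from $e^{2\delta zX}$ by $O(e^{-k/5})$ on $|z|<4$. Since $\delta\le1/40k$, it is a sweep for large $k$. The logarithm is Lipschitz near the identity, so the Schwarz lemma gives
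\begin{equation}
\|z^{-1}\log\tilde{S}(z)-2\delta X\|=O(e^{-k/5}),\qquad|z|<4.
\end{equation}
The defect of $\tilde{S}$ is thus $O(e^{-k/5})$. Its generator is exactly $2\delta\mu X$ with $\mu=\sum_{j}c_{j}$. Applying the real-axis bound on $f$ to the scalar sweep $e^{iz/100}$ shows that $\mu=1+O(2^{-k})$.

Choose $k=5\log q+O(1)$ so that the defect is at most $1/3q$. In units of the new generator the total time is $T_{0}/2\delta\mu=O(\tau k\log k)$. Divide it into $O(1+\tau k\log k/q)$ blocks with $T\le q$. Their number is $O(1+\tau)$, so $q=\lceil C\ell\rceil$ again makes the total error at most $\epsilon$. Each block uses $O(q^{2}\log q)$ copies of $\tilde{S}$, and the number of original sweeps is
\begin{equation}
n=O\big((q+\tau k\log k)\,q\,k^{3}\log k\big).
\end{equation}
Since $k=O(\log\ell)$, this proves Eq. (\ref{eq:main}).

We note that the result is asymptotic. The constant $r_{0}$ is large, and the paving theorem does not come with a fast algorithm. If an explicit construction is wanted, any ordering can be used. Repeated halving gives $\|\Delta(B)\|\le\lceil\log_{2}N\rceil\|B\|$, so the derivation holds with $\tau$ multiplied by $O(\log^{3}N)$. Unlike the decomposition of Ref. \cite{feng}, ours is approximate. In exchange, no linear system is solved, and each gate is computed from the couplings of one star and the adjacent site energies.

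\section{Applications}

\subsection{Sweeps in diamond and signed graphs\label{sub:graphs}}

The construction is easily followed on the diamond graph of Ref. \cite{feng}, with real couplings $J_{a},J_{b},J_{c},J_{d},J_{e}$ on the edges $1\sim2$, $2\sim3$, $3\sim4$, $4\sim1$, $2\sim4$. The ordering $2,4,1,3$ leaves two stars,
\begin{eqnarray}
|l_{2}\rangle & = & J_{a}|1\rangle+J_{b}|3\rangle+J_{e}|4\rangle,\nonumber \\
|l_{4}\rangle & = & J_{d}|1\rangle+J_{c}|3\rangle.
\end{eqnarray}
By Eq. (\ref{eq:star}) they require six and four dimer unitaries. The only block of $\Gamma$ that contributes to Eq. (\ref{eq:wy}) is
\begin{equation}
Y_{4}^{\dagger}Y_{2}=\begin{pmatrix}0 & J_{e}\\
0 & J_{a}J_{d}+J_{b}J_{c}
\end{pmatrix}.
\end{equation}
The two paths $2\to1\to4$ and $2\to3\to4$ enter through the sum of their amplitudes, which may cancel. A bound in terms of $\lambda$ discards this cancellation.

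The effect grows with the connectivity. Every $d$-regular bipartite graph with $d\ge2$ admits couplings $\pm J$ for which $\|H\|\le2\sqrt{d-1}\,|J|$ \cite{mss1}. Any division into matchings has $\lambda\ge d|J|$, and the norm of $|H|$ is $d|J|$. For $\tau\ge\ell$, Eq. (\ref{eq:main}) gives
\begin{equation}
O\big(M\sqrt{d}\,|J|t\,\ell\log^{5}\ell\big)
\end{equation}
dimer unitaries. Equation (\ref{eq:previous}) gives at best $Md|J|t\,\ell^{4/3}\log^{2}\ell$. The walk with auxiliary states \cite{childs10,lowchuang} takes of order $d|J|t$ steps, each involving every edge, so it too is improved upon once $\sqrt{d}\gg\ell\log^{5}\ell$.

\subsection{Optimal cost of product formulas\label{sub:optimal}}

The schedules are not restricted to graphs. For any $H=\sum_{a}H_{a}$, the symmetric Strang stage with time step $z/(50\lambda)$ is a sweep. Equations (\ref{eq:main}) and (\ref{eq:short}) therefore bound the number of Strang stages for a general Hamiltonian, with $\tau=\lambda t$. The smaller of the two is asymptotically below Eq. (\ref{eq:previous}) in every regime.

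We now show that the gain cannot be pushed much further. Consider an arbitrary product formula with real coefficients,
\begin{equation}
V=e^{-ib_{n}B}e^{-ia_{n}A}\cdots e^{-ib_{1}B}e^{-ia_{1}A}.\label{eq:formula}
\end{equation}
It is enough to test it on a single dimer, that is, on $2\times2$ Hermitian matrices with $\|A\|,\|B\|\le1$. Two bounds hold.

\emph{(i) If the formula has order $p$ for all such $A,B$, then $n\ge p^{2}/16$.}

\emph{(ii) Let $t$ be sufficiently large and $4\log t\le\log(1/\epsilon)\le t/500$. If $\|V-e^{-it(A+B)}\|\le\epsilon$ for all such $A,B$, then}
\begin{equation}
n=\Omega\left(\frac{t\log(1/\epsilon)}{\log\log(1/\epsilon)}\right).\label{eq:lower}
\end{equation}

In the range of (ii), $\ell$ is proportional to $\log(1/\epsilon)$. The optimal cost then lies between constant multiples of $t\ell/\log\ell$ and $t\ell\log^{5}\ell$. Product formulas thus cannot attain the additive cost $O(t+\ell)$ of signal processing. Lower bounds valid for all simulation algorithms \cite{bacs,zlokapa} cannot detect this separation. Bound (i) shows in addition that the nearly quadratic growth with the order found in Ref. \cite{murota} is unavoidable.

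To derive both bounds, take $A=\alpha P_{\psi}$ and $B=\beta P_{0}$ with $|\alpha|,|\beta|\le1$, where $P_{\psi}$ projects onto $\cos\psi|1\rangle+\sin\psi|0\rangle$. Let $x_{j}=a_{1}+\cdots+a_{j}$ and $y_{j}=b_{1}+\cdots+b_{j}$, with $x_{0}=y_{0}=0$. These points trace a staircase in the plane. Define the linear functional
\begin{eqnarray}
\mathcal{E}(G) & = & \sum_{j=1}^{n}\big[G(x_{j},y_{j-1})-G(x_{j-1},y_{j-1})\big]\nonumber \\
 &  & -\int_{0}^{t}\partial_{x}G(s,s)\,ds,\label{eq:functional}
\end{eqnarray}
and call the $2n$ points in the sum the corners. Since $e^{-iaA}=1+(e^{-ia\alpha}-1)P_{\psi}$, differentiation at $\psi=0$ gives
\begin{equation}
\partial_{\psi}\langle0|V-e^{-it(A+B)}|1\rangle\big|_{\psi=0}=\mathcal{E}\big(e^{-i(\alpha x+\beta y)}\big).\label{eq:linear}
\end{equation}

For (i), set $t=1$. Order $p$ means that the two unitaries agree through degree $p$ in $A$ and $B$. By Eq. (\ref{eq:linear}), $\mathcal{E}$ then annihilates all polynomials of degree at most $p$. Let $p_{0}=\lfloor(p-1)/2\rfloor$ and suppose that $2n<(p_{0}+1)(p_{0}+2)/2$. Some nonzero real polynomial of degree at most $p_{0}$ then vanishes at all corners. Divide it by the largest possible power of $x-y$ and call the quotient $P$. The function $G=(x-y)P^{2}$ has degree at most $p$ and vanishes at all corners, but
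\begin{equation}
\mathcal{E}(G)=-\int_{0}^{1}P(s,s)^{2}\,ds\ne0.
\end{equation}
This is a contradiction, so $2n\ge(p_{0}+1)(p_{0}+2)/2\ge p^{2}/8$. Squaring a vanishing polynomial is the classical device for bounding the size of cubature rules \cite{stroud}.

For (ii), put $\nu=\lceil\log(1/\epsilon)\rceil$. We may assume $n\le t\nu$, since otherwise Eq. (\ref{eq:lower}) holds. The matrix element in Eq. (\ref{eq:linear}) is at most $\epsilon$ for every $\psi$. Its second derivative is at most $4n^{2}+t^{2}+2t$, whatever the sizes of $a_{j}$ and $b_{j}$. Taylor's formula with increment $\sqrt{\epsilon}/(n+t)$, together with $t\le\epsilon^{-1/4}$, gives
\begin{equation}
\big|\mathcal{E}\big(e^{-i(\alpha x+\beta y)}\big)\big|=O\big(\sqrt{\epsilon}\,(n+t)\big)=O(\nu e^{-\nu/4}).\label{eq:fourier}
\end{equation}
The Appendix localizes the preceding argument. It shows that Eq. (\ref{eq:fourier}) forces $\Omega(\nu^{2}/\log\nu)$ corners into each strip $s_{0}-200\nu\le y<s_{0}+200\nu$ contained in $0\le y\le t$. There are $\lfloor t/400\nu\rfloor\ge t/800\nu$ disjoint strips of this kind, and Eq. (\ref{eq:lower}) follows.

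In summary, the evolution on an arbitrary graph has been decomposed into isolated dimers on the original sites. At long times the number of dimer unitaries is $M\|H\|t\ell$ up to powers of $\log\ell$, with no further dependence on the size or connectivity of the graph. For product formulas, the factor $t\ell$ is optimal to the same accuracy. The lower bound concerns coefficients that do not depend on the Hamiltonian, and does not exclude shorter circuits tailored to a given one. It also leaves open whether fixed precision can be reached at a cost strictly linear in time, and whether the term $\ell^{2}$ is necessary at short times.

\section*{Appendix}

\emph{Fractional powers.} We prove Eq. (\ref{eq:fraction}). Let $\xi=a+i\eta$ with $a\ge0$ and $|\eta|\le1/2$, and put $\omega=\sinh\xi$. Then $\mathrm{Re}\,\omega\ge0.87\sinh a$. If $\mathrm{Re}\,\omega\ge1$, we have $|b(\xi)|\le1/(e^{\mathrm{Re}\,\omega}-1)$. Otherwise $|\mathrm{Im}\,\omega|\le\frac{1}{2}\cosh a<\pi/2$, so $\mathrm{Re}\,e^{\omega}>0$ and $|b(\xi)|\le e^{-\mathrm{Re}\,\omega}$. In both cases
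\begin{equation}
|b(\xi)|\le\min\{1,\,2e^{-(\sinh a)/2}\}.
\end{equation}
The identity $b(-\xi)=1-b(\xi)$ covers $a<0$. In particular, $b$ is holomorphic and $|b|\le2$ on the strip.

Let $\phi$ be complex with $|\mathrm{Im}\,\phi|\le q/2$. The factor $S_{j}(\phi)$ differs from $S(x)$ if $j+\mathrm{Re}\,\phi<0$, and from $1$ otherwise, by at most $e_{j}/11$, where
\begin{equation}
e_{j}=2\exp\left(-\frac{1}{2}\left|\sinh\frac{j+\mathrm{Re}\,\phi}{q}\right|\right),\quad\sum_{j}e_{j}\le10q.
\end{equation}
Consequently the limit
\begin{equation}
\mathcal{M}(\phi)=\lim_{j,j'\to\infty}S_{j}(\phi)\cdots S_{-j'}(\phi)\,S(x)^{\phi-j'}
\end{equation}
exists locally uniformly and is holomorphic. Since $S(x)$ is unitary, $\|\mathcal{M}(\phi)\|\le e^{10q/11}e^{q/20}\le e^{q}$. Shifting the indices shows that $\mathcal{M}(\phi+1)=\mathcal{M}(\phi)$. Moving the contour to $\mathrm{Im}\,\phi=\pm q/2$ bounds the $k$th Fourier coefficient by $e^{q-\pi|k|q}$. For real $\phi$ it follows that
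\begin{equation}
\|\mathcal{M}(\phi)-\mathcal{M}(0)\|\le5e^{-2q}\le e^{-q}.
\end{equation}
For $\phi\in[0,1]$ all factors are unitary, and
\begin{eqnarray}
\|\mathcal{M}(\phi)-R(\phi)S(x)^{\phi-n_{0}}\| & \le & \sum_{|j|>n_{0}}e_{j}\nonumber \\
 & = & O\big(qe^{-\frac{1}{4}\sinh(n_{0}/q)}\big).\quad
\end{eqnarray}
This is at most $e^{-q}$ for some $n_{0}=O(q\log q)$. Combining the estimates at $\phi$ and at $0$ gives $\|R(\phi)S(x)^{\phi}-R(0)\|\le3e^{-q}$, which is Eq. (\ref{eq:fraction}).

\emph{Corners in a strip.} Use the coordinates $\sigma=y-s_{0}$ and $u=x-y$, and set
\begin{equation}
d_{1}=\lfloor\nu/2\rfloor,\quad d_{2}=\left\lfloor \frac{\nu}{120\log\nu}\right\rfloor ,\quad\rho=\nu^{-5}.
\end{equation}
We show that, for large $\nu$, the strip contains at least $d_{1}d_{2}$ corners. Introduce the window
\begin{equation}
\chi(\sigma)=\left[\frac{\sin(\sigma/8\nu)}{\sigma/8\nu}\right]^{\nu}.
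\end{equation}
For a polynomial $p$ of degree below $d_{1}$, let $\|p\|_{\chi}$ be the $L^{2}$ norm of $\chi p$. The function $\chi p$ has frequencies in $[-1/8,1/8]$, so $|\chi p|\le\|p\|_{\chi}$ everywhere. On $|\sigma|\le8\nu$ we have $\chi\ge1.2^{-\nu}$. Outside this interval, Chebyshev's inequality gives $|p(\sigma)|\le1.2^{\nu}(|\sigma|/4\nu)^{\nu/2}\|p\|_{\chi}$. Therefore
\begin{equation}
|\chi(\sigma)p(\sigma)|\le(24\nu/|\sigma|)^{\nu/2}\|p\|_{\chi}\le e^{-\nu}\|p\|_{\chi}\label{eq:tail}
\end{equation}
for $|\sigma|\ge200\nu$.

Suppose that the strip contains fewer than $d_{1}d_{2}$ corners. Then a nonzero real polynomial $\sum_{k<d_{2}}p_{k}(\sigma)u^{k}$ with $\deg p_{k}<d_{1}$ vanishes at all of them. Let $k_{0}$ maximize $\rho^{k}\|p_{k}\|_{\chi}$, and normalize $\|p_{k_{0}}\|_{\chi}=1$. Then $\|p_{k}\|_{\chi}\le\rho^{k_{0}-k}$ for every $k$. In place of the exact division used for (i), define
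\begin{eqnarray}
P & = & \sum_{k\ge k_{0}}p_{k}(\sigma)u^{k-k_{0}},\nonumber \\
\Phi & = & \chi(\sigma)\chi(u)P,\qquad G=u\Phi^{2}.
\end{eqnarray}

At a corner in the strip with $|u|\le\rho$, the definition gives $|\Phi|\le d_{2}$. At one with $|u|>\rho$, we have $P=-\sum_{k<k_{0}}p_{k}u^{k-k_{0}}$, so $|\Phi|\le d_{2}\rho/|u|$. In both cases $|G|\le d_{2}^{2}\rho$. The corners in the strip thus contribute at most $d_{1}d_{2}^{3}\rho\le1/\nu$ to Eq. (\ref{eq:functional}).

For $k\le d_{2}$, both the supremum and the $L^{2}$ norm of $u^{k}\chi(u)$ are at most $2(8\nu)^{k+1}$. The $L^{2}$ norms of $\Phi$ and $u\Phi$ are then bounded by
\begin{equation}
Z=2d_{2}(8\nu/\rho)^{d_{2}+1},
\end{equation}
and $Z^{2}\le e^{\nu/8}$ for large $\nu$. By Eq. (\ref{eq:tail}), the corners outside the strip contribute at most $2ne^{-2\nu}Z^{2}$. This tends to zero because $n\le t\nu\le\nu e^{\nu/4}$.

The integral in Eq. (\ref{eq:functional}) is $\int_{0}^{t}(\chi p_{k_{0}})^{2}(s-s_{0})\,ds$, which tends to $1$ by Eq. (\ref{eq:tail}). Hence $|\mathcal{E}(G)|\to1$ as $\nu\to\infty$.

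On the other hand, $\Phi$ and $u\Phi$ have frequencies in $[-1/8,1/8]^{2}$ in the variables $(\sigma,u)$. By the Cauchy--Schwarz inequality, each is a superposition of plane waves of total weight at most $Z$. Their product $G$ is therefore a superposition of waves $e^{-i(\alpha x+\beta y)}$ with $|\alpha|,|\beta|\le1/2$ and total weight at most $Z^{2}$. Equation (\ref{eq:fourier}) gives $|\mathcal{E}(G)|=O(\nu e^{-\nu/8})$, which tends to zero. This contradiction completes the proof.

\end{document}
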